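\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ftt}{Flat Torus Theorem}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Two flats in McCullough--Miller space]{Two flats in McCullough--Miller space:\\ a short proof that it has no invariant CAT(0) metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_n$ be the free product of $n\ge4$ groups of order two. Cunningham proved that the McCullough--Miller space of $W_n$ has no $\Out^0(W_n)$-invariant piecewise Euclidean or piecewise hyperbolic $\CAT(0)$ metric. We give a short proof that treats all $n$ at once and uses no links or angles: the Flat Torus Theorem supplies two flats, and comparing two midpoints gives a contradiction. The proof applies to every $\CAT(0)$ metric that induces the usual topology. A supplementary argument extends the theorem to all subgroups of finite index.
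\end{abstract}

\maketitle

\section{Introduction}

Let $W_n=\langle a_1,\dots,a_n\mid a_1^2,\dots,a_n^2\rangle$. Let $\Out^0(W_n)$ be the finite-index subgroup of $\Out(W_n)$ that preserves the conjugacy class of each $a_i$. McCullough and Miller \cite{MM} constructed a contractible simplicial complex $K_n$ on which $\Out(W_n)$ acts properly and cocompactly. Piggott \cite{P} showed that $\Out(W_n)$ is its full automorphism group when $n\ge4$.

\subsection*{Previous results}
Cunningham \cite{Cthesis,C} proved that, for $n\ge4$, there is no piecewise Euclidean $\CAT(0)$ metric, and no piecewise hyperbolic $\CAT(-1)$ metric, on $K_n$ that is invariant under $\Out^0(W_n)$ or $\Out(W_n)$. This is the analogue of a theorem of Bridson \cite{Bthesis} on the spine of Outer space.

Cunningham's proof is the only one we know of. It determines the four types of vertex link in $K_4$ and uses Gromov's link condition to obtain inequalities among $108$ angles. Averaging over the symmetric group reduces these to eight inequalities in six unknowns, which are inconsistent. For $n\ge5$ a second argument, based on a presentation of $\Out^0(W_n)$ and a commutation criterion, identifies $K_4$ with the fixed set of a finite group acting on $K_n$. Lyman \cite{L} later settled the corresponding question for a different complex, the spine of the Outer space of a free product, also by means of the link condition.

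\subsection*{What is new}
Throughout, a \emph{metric on $K_n$} is one that induces the usual topology. Our main contribution is a short proof of the following statement.

\begin{theorem}\label{main}
For $n\ge4$, no $\CAT(0)$ metric on $K_n$ is invariant under $\Out^0(W_n)$.
\end{theorem}

This contains Cunningham's theorem. Indeed, $K_n$ is locally finite and the action is cocompact, so an invariant piecewise Euclidean or piecewise hyperbolic metric induces the usual topology. Also, $\CAT(-1)$ implies $\CAT(0)$, and $\Out(W_n)$-invariance implies $\Out^0(W_n)$-invariance.

The idea is that two different involutions are each forced to reflect a vertex $o$ through a vertex $s$, within one Euclidean space, although $o$ has trivial stabilizer. The proof needs no description of links, no system of inequalities, no group presentation and no reduction to $n=4$. Apart from basic convexity in $\CAT(0)$ spaces, it uses two textbook results: the Flat Torus Theorem and invariance of domain.

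Section~\ref{sec:def} recalls the definition of $K_n$, and Section~\ref{sec:proof} proves Theorem~\ref{main}. Section~\ref{sec:virtual}, which is not needed for that proof, uses the same two flats to prove more.

\begin{theorem}\label{virtual}
For $n\ge4$, no $\CAT(0)$ metric on $K_n$ is invariant under a finite-index subgroup of $\Out(W_n)$.
\end{theorem}

Neither theorem decides whether $\Out(W_n)$ acts geometrically on some other $\CAT(0)$ space.

The use of periodic flats as an obstruction is well established: see Gersten \cite{Ge} and, for flats of top dimension, Brady--Crisp \cite{BC} and Bridson \cite{Bdim}. The free abelian subgroups below are also standard. For instance, Guerch \cite[\S2.3]{Gu} uses them to compute the virtual cohomological dimension of $\Out(W_n)$.

\section{The complex}\label{sec:def}

We recall the hypertree description of $K_n$ \cite{McM,P}, which is the one used in \cite{C}. Fix $n\ge4$ and write
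\[
m=n-2,\qquad G=\Out^0(W_n),\qquad K=K_n,\qquad [n]=\{1,\dots,n\}.
\]
For $D\subseteq[n]\setminus\{i\}$, let $x_{i,D}\in G$ be the class of the automorphism that sends $a_k$ to $a_ia_ka_i$ for $k\in D$ and fixes the other generators. Put $x_{ik}=x_{i,\{k\}}$. Since conjugation by $a_i$ is inner, $\prod_{k\ne i}x_{ik}=1$.

A \emph{hypertree} $\Theta$ is a set of subsets of $[n]$ of size at least two, called \emph{hyperedges}, such that the incidence graph between $[n]$ and the hyperedges is a tree. Its \emph{height} $h$ is the number of hyperedges minus one. The incidence tree has $n+h\ge2(h+1)$ edges, so $0\le h\le m$. Write $\Theta\le\Lambda$ if $\Theta$ is obtained from $\Lambda$ by repeatedly replacing two intersecting hyperedges by their union.

Deleting $i$ from the incidence tree partitions $[n]\setminus\{i\}$ into the \emph{branches at $i$}. The group $H_\Theta$ of automorphisms \emph{carried by} $\Theta$ is generated by the $x_{i,D}$, where $i\in[n]$ and $D$ is a branch at $i$. If $\Theta\le\Lambda$, then the branches of $\Theta$ are unions of branches of $\Lambda$, so $H_\Theta\subseteq H_\Lambda$. We need the standard bound
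\begin{equation}\label{order}
|H_\Theta|\le 2^{h}.
\end{equation}
To see it, note that any two generators $x_{i,D}$ and $x_{j,E}$ commute. This is clear if $i=j$. Otherwise, passing to complementary domains if necessary, which does not change the outer classes, makes $D\cup\{i\}$ and $E\cup\{j\}$ disjoint. There are $n+h$ generators, each of order at most two. For each $i$ the generators at $i$ have product $1$, so $h$ generators suffice.

The complex $K$ is the order complex of the poset of pairs $[g,\Theta]=(gH_\Theta,\Theta)$, with $g\in G$, where
\[
[g,\Theta]\le[g',\Lambda]\quad\Longleftrightarrow\quad \Theta\le\Lambda\ \text{ and }\ gH_\Theta\subseteq g'H_\Lambda .
\]
It is locally finite and has dimension $m$. The group $G$ acts by left multiplication, preserving heights, and the stabilizer of $[g,\Theta]$ is $gH_\Theta g^{-1}$. The action is proper and cocompact.

Let $\Theta^0$ be the hypertree with the single hyperedge $[n]$, and let $S$ be the star with hyperedges $\{1,2\},\dots,\{1,n\}$. Put
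\[
o=[1,\Theta^0],\qquad s=[1,S],\qquad V=H_S=\langle x_{12},\dots,x_{1n}\rangle .
\]
The stabilizer of $o$ is trivial, and that of $s$ is $V$. An $m$-simplex has one vertex of each height, and $[g,\Theta^0]\le s$ exactly when $g\in V$. Hence
\begin{equation}\label{chamber}
\text{every $m$-simplex containing $s$ has a vertex in the orbit $Vo$.}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

An \emph{$m$-flat} is a subspace isometric to Euclidean $m$-space. For a group $T$ of isometries, $\Min(T)$ is the set of points at which every $t\in T$ attains its minimal displacement. It is preserved by every isometry that normalizes $T$.

\begin{ftt}[{\cite[II.6.2, II.6.10, II.7.1]{BH}}]
Let $T\cong\Z^m$ be a subgroup of a group acting properly and cocompactly by isometries on a complete $\CAT(0)$ space. Then $\Min(T)$ is nonempty, closed and convex. It is a union of $T$-invariant $m$-flats, on each of which $T$ acts as a lattice of translations.
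\end{ftt}

Completeness is automatic for us, since a locally compact metric space with a cocompact group of isometries is complete. The first lemma is a standard fact from topology.

\begin{lemma}\label{top}
A closed subset $F\subseteq K$ homeomorphic to $\R^m$ is a union of $m$-simplices.
\end{lemma}

\begin{proof}
The interior $\sigma^\circ$ of an $m$-simplex $\sigma$ is open in $K$, so $F\cap\sigma^\circ$ is open in $F$. By invariance of domain it is open in $\sigma^\circ$. It is also closed in $\sigma^\circ$, so if it is nonempty then $\sigma\subseteq F$. The union of the $m$-simplices contained in $F$ is therefore dense in $F$, because no nonempty open subset of $\R^m$ embeds in the $(m-1)$-skeleton. This union is closed, so it equals $F$.
\end{proof}

The second lemma contains all the group theory.

\begin{lemma}\label{alg}
We have $|V|=2^m$ and $x_{12}\ne x_{13}$. For $j=2,3$ there is a subgroup $T_j\cong\Z^m$ of $G$, normalized by $V$, such that $x_{1j}\,t\,x_{1j}^{-1}=t^{-1}$ for all $t\in T_j$.
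\end{lemma}

\begin{proof}
Let $\Delta_j=\langle a_1,a_j\rangle$, an infinite dihedral group, and index the factors of $\Delta_j^m$ by $N_j=[n]\setminus\{1,j\}$. To $(w_k)\in\Delta_j^m$ associate the automorphism
\[
a_1\mapsto a_1,\qquad a_j\mapsto a_j,\qquad a_k\mapsto w_k^{-1}a_kw_k\quad(k\in N_j).
\]
This defines a homomorphism $\Delta_j^m\to G$. It is injective because the centralizer of $a_i$ in $W_n$ is $\langle a_i\rangle$: an inner automorphism fixing $a_1$ and $a_j$ is trivial, and then $w_k\in\Delta_j\cap\langle a_k\rangle=1$.

Identify $\Delta_j^m$ with its image. Since $x_{1j}=\prod_{k\in N_j}x_{1k}$, we have
\[
V=\langle a_1\rangle^m,\qquad x_{1j}=(a_1,\dots,a_1).
\]
So $|V|=2^m$, and $T_j=\langle a_1a_j\rangle^m$ has the required properties. Finally, in $\Delta_2^m$ we have $x_{13}=(a_1,1,\dots,1)$, which differs from $x_{12}$ because $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
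Suppose that $K$ has a $G$-invariant $\CAT(0)$ metric.

\smallskip
\emph{Step 1: $s$ is the only point fixed by $V$.}
Since $V$ preserves heights, if it fixes a point then it fixes every vertex of the smallest simplex containing that point. As $|V|=2^m$, these vertices all have height $m$ by \eqref{order}, so the simplex is a single vertex. Thus the fixed set of $V$ is discrete. It is also convex, so it equals $\{s\}$.

\smallskip
\emph{Step 2: two flats contain $s$ and $Vo$.}
Let $j\in\{2,3\}$. The nonempty closed convex set $\Min(T_j)$ is $V$-invariant. Its unique point nearest to $s$ \cite[II.2.4]{BH} is therefore fixed by $V$, and so equals $s$. Hence $s$ lies in an $m$-flat $F_j$ on which $T_j$ acts as a lattice of translations. This flat is the convex hull of $T_js$, so it is $V$-invariant. By Lemma~\ref{top} it contains an $m$-simplex containing $s$. By \eqref{chamber} it meets $Vo$, and hence it contains $Vo$.

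\smallskip
\emph{Step 3: comparing midpoints.}
Take $s$ as the origin of $F_j$, so that $V$ acts linearly on $F_j$. The vectors $ts$, for $t\in T_j$, span $F_j$, and $x_{1j}(ts)=t^{-1}s=-(ts)$. So $x_{1j}$ acts on $F_j$ as $-\mathrm{id}$. Since $o$ lies in both flats,
\[
s\text{ is the midpoint of }[o,x_{12}o]\text{ and also of }[o,x_{13}o].
\]
By Step 2, both geodesic segments lie in $F_2$. A segment in Euclidean space is determined by one endpoint and its midpoint, so $x_{12}o=x_{13}o$. As $o$ has trivial stabilizer, $x_{12}=x_{13}$. This contradicts Lemma~\ref{alg}.
\end{proof}

The hypothesis $n\ge4$ was used only to ensure that $x_{12}\neq x_{13}$. For $n=3$ these elements are equal, and $K_3$ is a tree.

\section{Subgroups of finite index}\label{sec:virtual}

If the metric is invariant only under a subgroup of finite index, then $V$ need not act by isometries. We instead locate the two flats by homology and show that their intersection cannot be convex.

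\begin{proof}[Proof of Theorem \ref{virtual}]
Suppose that $K$ has a $\CAT(0)$ metric invariant under a finite-index subgroup $\Gamma$. We may assume that $\Gamma\le G$. Keep the notation of the proof of Lemma~\ref{alg}, and let $j\in\{2,3\}$.

\smallskip
\emph{Step 1: a subcomplex $P_j\cong\R^m$.}
For disjoint $I,J\subseteq N_j$, let $\Theta_j(I,J)$ be the hypertree with hyperedges
\[
\{1,k\}\ \ (k\in I),\qquad \{j,k\}\ \ (k\in J),\qquad [n]\setminus(I\cup J).
\]
It carries the product subgroup of $\Delta_j^m$ whose $k$th factor is $\langle a_1\rangle$ for $k\in I$, is $\langle a_j\rangle$ for $k\in J$, and is trivial otherwise. If $I\subseteq I'$ and $J\subseteq J'$, then $\Theta_j(I,J)\le\Theta_j(I',J')$. Hence the vertices $[g,\Theta_j(I,J)]$ with $g\in\Delta_j^m$ form a subposet isomorphic to $\mathcal L^m$, where $\mathcal L$ is the poset of left cosets of $1$, $\langle a_1\rangle$ and $\langle a_j\rangle$ in $\Delta_j$ under inclusion.

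The order complex of $\mathcal L$ is the subdivided Cayley graph of $\Delta_j$, which is a line. So these vertices span a full subcomplex $P_j$ homeomorphic to $\R^m$, on which $\Delta_j^m$ acts cocompactly. It contains $s=[1,\Theta_j(N_j,\varnothing)]$.

\smallskip
\emph{Step 2: $P_j$ is a flat.}
The group $T=T_j\cap\Gamma\cong\Z^m$ acts as a lattice of translations on some $m$-flat $F$. By Lemma~\ref{top}, both $F$ and $P_j$ are unions of $m$-simplices. Since $T$ is torsion-free, it acts freely on the contractible complex $K$. Thus $K/T$ is homotopy equivalent to an $m$-torus, and $H_m(K/T;\Z/2)=\Z/2$. There are no cells of dimension $m+1$, so $K/T$ has exactly one nonzero cellular $m$-cycle modulo $2$. Each of the subcomplexes $F/T$ and $P_j/T$ is a closed $m$-manifold, so the sum of its $m$-cells is such a cycle. Therefore $P_j=F$.

\smallskip
\emph{Step 3: the intersection.}
By Step 2, $C=P_2\cap P_3$ is a convex subset of the Euclidean space $P_2$. The neighbours of $s$ in $P_j$ are the vertices $[v,\Theta_j(I,\varnothing)]$ with $v\in V$ and $I\subsetneq N_j$. The hypertree $\Theta(I)=\Theta_j(I,\varnothing)$ does not depend on $j$, and it determines $I$ as the complement of its only hyperedge of size at least three. So the neighbours of $s$ in $C$ are exactly
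\[
[v,\Theta(I)],\qquad v\in V,\quad I\subseteq\{4,\dots,n\}.
\]
A maximal chain of such sets $I$ has $m$ terms, so $C$ contains an $m$-simplex containing $s$.

All the groups $H_{\Theta(I)}$ occurring here lie in $U=\langle x_{14},\dots,x_{1n}\rangle$, which has index two in $V$. The function $[v,\Theta(I)]\mapsto vU$ is therefore well defined, agrees on adjacent vertices, and takes two values. So the link of $s$ in $C$ is disconnected, and every sufficiently small ball about $s$ in $C$ is disconnected by removing $s$. But such a ball is a convex subset of Euclidean $m$-space with nonempty interior. Since $m\ge2$, it cannot be disconnected by removing a point. This is a contradiction.
\end{proof}

\end{document}
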